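\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Gr}{\mathsf{Gr}}

\title{On lifts of boundary maps and a theorem of Tsouvalas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tsouvalas's theorem that, up to finite index, free groups and surface groups are the only word hyperbolic groups with a continuous, equivariant, dynamics preserving boundary map into $\Gr_{2q+1}(\R^{4q+2})$. The proof does not require the map to be transverse, and it does not use the local connectedness of Gromov boundaries.
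\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the theorem with which Tsouvalas \cite{Tso} settled the case $d=4q+2$ of the following problem.
\medskip

\noindent\textbf{Sambarino's Question:} \emph{Are free groups and surface groups the only torsion free Borel Anosov subgroups of $\SL(d,\R)$?}
\medskip

Here a surface group is the fundamental group of a closed hyperbolic surface. Anosov representations are due to Labourie \cite{Lab} and, for arbitrary word hyperbolic groups, to Guichard--Wienhard \cite{GW}. The answer is also known to be positive for $d=3,4$, by Canary--Tsouvalas \cite{CT}, and for all $d\neq5$ congruent to $2,3,4,5$ or $6$ modulo $8$, by Dey \cite{Dey}. Tsouvalas's theorem assumes less than the Anosov property. We prove it in full, and allow projective representations as well.

\begin{theorem}[{\cite[Theorem 1.1]{Tso}}]\label{main}
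Let $\rho$ be a representation of a word hyperbolic group $\Gamma$ into $\GL(4q+2,\R)$ or $\PGL(4q+2,\R)$. If some continuous $\rho$-equivariant map $\xi:\bd\Gamma\to\Gr_{2q+1}(\R^{4q+2})$ is dynamics preserving, then $\Gamma$ has a finite-index subgroup which is a free group or a surface group.
\end{theorem}

The Pl\"ucker embedding turns $\xi$ into a map to a real projective space, and we ask whether this map lifts to the unit sphere. The main new observation is that \emph{every} continuous equivariant map from $\bd\Gamma$ to a real projective space lifts over the complement of \emph{every} point (Lemma \ref{point}). Unless $\bd\Gamma$ is a circle, the map then lifts over every connected subset. On the other hand, the skew-symmetry of the wedge product forbids a lift over the boundary of a one-ended subgroup.

Beyond basic facts on Gromov boundaries, we use Moore's characterization of the circle, the Stallings--Dunwoody decomposition and the convergence group theorem. The last two serve only to recognize the groups in the conclusion, and the earlier proofs depend on them too. The proof in \cite{Tso} uses in addition Benoist's theory of invariant convex cones, Anosov Schottky subgroups and their Zariski dense deformations, Wilton's theorem on surface and rigid subgroups, and Bowditch's theorem on local cut points. None of these is needed here.

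Shorter arguments are known when $\xi(x)$ and $\xi(y)$ are transverse for all $x\neq y$; see Dey \cite{Dey}, Dey--Greenberg--Riestenberg \cite{DGR} and, for the shortest, Pozzetti--Tsouvalas \cite{PT}. They do not give Theorem \ref{main}, where transversality can fail (Example \ref{ct}). They also start from an embedded circle in $\bd\Gamma$. This is supplied by a theorem of Bonk--Kleiner \cite{BK}, which rests on the local connectedness of the boundaries of one-ended hyperbolic groups, a deep result of Bestvina--Mess, Bowditch and Swarup (see \cite{BM,Swa}). We use neither theorem, so the present proof has lighter prerequisites even in the Anosov case.

Several ideas come from earlier work. The skew-symmetric form on $\wedge^{2q+1}\R^{4q+2}$ is the source of the contradiction in \cite{Tso}, and Pozzetti--Tsouvalas \cite{PT} study its sign along a lift over the complement of a point. The use of a non-separating pair of boundary points goes back to Zimmer \cite[Theorem 3.1]{Zim}; see also \cite[Lemma 3.3]{Tso} and \cite{TZ}. In these papers, lifts and affine charts are obtained from transversality. We obtain lifts from the dynamics on $\bd\Gamma$ alone.

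\begin{corollary}[{\cite[Corollary 1.2]{Tso}}]\label{anosov}
The domain of a $P_{2q+1}$-Anosov representation into $\GL(4q+2,\R)$ or $\PGL(4q+2,\R)$ is a virtually free group or a virtual surface group.
\end{corollary}

The same lemmas strengthen \cite[Corollary 1.3]{Tso}, which concerns torsion free rigid groups.

\begin{corollary}\label{isotropic}
Let $\Gamma$ be a one-ended word hyperbolic group which is not virtually a surface group. Let $\xi:\bd\Gamma\to\Gr_{2q+1}(\R^{4q+2})$ be continuous and equivariant for a representation into $\PGL(4q+2,\R)$. Then no two planes in the image of $\xi$ are transverse, and their Pl\"ucker images span a subspace of $\wedge^{2q+1}\R^{4q+2}$ of at most half the dimension.
\end{corollary}

\section{Background}

We fix notation and state the results which will be quoted. A representation into $\GL(d,\R)$ is always regarded as one into $\PGL(d,\R)$.

\subsection{Word hyperbolic groups}
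The following facts are standard; see \cite{KB}. The boundary $\bd\Gamma$ of a word hyperbolic group is compact and metrizable, and we fix a metric on it. A quasiconvex subgroup $\Delta$ is word hyperbolic and $\bd\Delta$ embeds equivariantly in $\bd\Gamma$, with equality if $\Delta$ has finite index. A one-ended word hyperbolic group has elements of infinite order, its boundary is infinite and connected, and no boundary point is fixed by the whole group.

Suppose that $\gamma_n\in\Gamma$ satisfy $\gamma_n\to z$ and $\gamma_n^{-1}\to x$, where $x,z\in\bd\Gamma$. Then $\gamma_ny\to z$ uniformly for $y$ in compact subsets of $\bd\Gamma-\{x\}$. An element $\gamma$ of infinite order has two fixed points, $\gamma^+$ and $\gamma^-=(\gamma^{-1})^+$, and $\gamma^ny\to\gamma^+$ for all $y\neq\gamma^-$.

\begin{fact}\label{ray}
Let $S$ be a finite symmetric generating set of $\Gamma$ and let $x\in\bd\Gamma$. There are $s_1,s_2,\ldots\in S$ such that the products $\gamma_n=s_n\cdots s_1$ satisfy $\operatorname{diam}(\gamma_nC)\to0$ for every compact set $C\subset\bd\Gamma-\{x\}$.
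\end{fact}

\begin{proof}
Choose the $s_n$ so that $\gamma_n^{-1}=s_1^{-1}\cdots s_n^{-1}$ are the vertices of a geodesic ray converging to $x$. Every subsequence of $(\gamma_n)$ has a further subsequence converging to some $z\in\bd\Gamma$, and along it the sets $\gamma_nC$ shrink to $z$.
\end{proof}

\subsection{The Pl\"ucker embedding}
Throughout, $k=2q+1$. Define a non-degenerate bilinear form $\omega$ on $\wedge^k\R^{2k}$ by $u\wedge w=\omega(u,w)\,e_1\wedge\cdots\wedge e_{2k}$. It is skew-symmetric because $k$ is odd, and for $A\in\GL(2k,\R)$ we have
\begin{equation}\label{det}
\omega\big((\wedge^kA)u,(\wedge^kA)w\big)=\det(A)\,\omega(u,w).
\end{equation}
As $2k$ is even, the sign of $\det(A)$ depends only on the class of $A$ in $\PGL(2k,\R)$.

The Pl\"ucker embedding $\tau:\Gr_k(\R^{2k})\to\PP(\wedge^k\R^{2k})$ is the equivariant map $E\mapsto\wedge^kE$. Two $k$-planes $E,F$ are \emph{transverse} if $E\oplus F=\R^{2k}$. Equivalently, $\omega(u,w)\neq0$ for non-zero $u\in\tau(E)$ and $w\in\tau(F)$.

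\subsection{Dynamics preserving maps}\label{dp}
Let $\lambda_1\geqslant\cdots\geqslant\lambda_{2k}$ be the moduli of the eigenvalues of a matrix representing $g\in\PGL(2k,\R)$. One calls $g$ \emph{$P_k$-proximal} if $\lambda_k>\lambda_{k+1}$. Its attracting fixed point in $\Gr_k(\R^{2k})$ is then the invariant $k$-plane belonging to the $k$ eigenvalues of largest modulus.

A continuous $\rho$-equivariant map $\xi:\bd\Gamma\to\Gr_k(\R^{2k})$ is \emph{dynamics preserving} if, whenever $\gamma$ has infinite order, $\rho(\gamma)$ is $P_k$-proximal with attracting fixed point $\xi(\gamma^+)$. Applying this to $\gamma^{-1}$ shows that $\xi(\gamma^-)$ is the invariant $k$-plane belonging to the other $k$ eigenvalues. Hence \emph{$\xi(\gamma^+)$ and $\xi(\gamma^-)$ are transverse}. We use no other consequence of the definition.

\subsection{Three classical theorems}

\begin{theorem}[Stallings \cite{Sta}, Dunwoody \cite{Dun}]\label{access}
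A word hyperbolic group which is not virtually free has a one-ended quasiconvex subgroup.
\end{theorem}

Indeed, the group splits as a finite graph of groups with finite edge groups and with finite or one-ended vertex groups. The vertex groups are quasiconvex \cite[Proposition 1.2]{Bow}, and if all of them are finite the group is virtually free.

\begin{theorem}[Tukia \cite{Tuk}, Gabai \cite{Gab}, Casson--Jungreis \cite{CJ}]\label{conv}
A word hyperbolic group whose boundary is homeomorphic to the circle is virtually a surface group.
\end{theorem}

For this form of the convergence group theorem, see \cite[Theorem 5.4]{KB}.

\begin{theorem}[{Moore; see \cite[Theorem 28.14]{Wil}}]\label{moore}
Let $X$ be a compact connected metric space with more than one point. If $X-\{x,y\}$ is disconnected for all distinct $x,y\in X$, then $X$ is homeomorphic to the circle.
\end{theorem}

\section{Proof of the main result}

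Let $V$ be a finite-dimensional real vector space with an inner product $\langle\cdot,\cdot\rangle$. A \emph{lift} of a map $\eta:\bd\Gamma\to\PP(V)$ over a subset $Y\subset\bd\Gamma$ is a continuous map $v:Y\to V$ such that $v(y)$ is a unit vector in the line $\eta(y)$ for every $y\in Y$.

In the first two lemmas, $\Gamma$ is any word hyperbolic group and $\eta:\bd\Gamma\to\PP(V)$ is any continuous map which is equivariant for a representation $\Gamma\to\PGL(V)$.

\begin{lemma}\label{point}
For every $x\in\bd\Gamma$, the map $\eta$ has a lift over $\bd\Gamma-\{x\}$.
\end{lemma}

\begin{proof}
Take $S$ and $\gamma_n=s_n\cdots s_1$ as in Fact \ref{ray}. Represent the action of each $s\in S$ by some $A_s\in\GL(V)$, so that $B_n=A_{s_n}\cdots A_{s_1}$ represents $\gamma_n$. The set
$$U=\big\{([u],[w])\in\PP(V)\times\PP(V):\ \langle u,w\rangle\langle A_su,A_sw\rangle>0\ \text{ for all } s\in S\big\}$$
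is well defined and open, and it contains the diagonal. Fix a point $y_0\neq x$ and a non-zero vector $w_0\in\eta(y_0)$, and define linear forms on $V$ by $f_n(u)=\langle B_nu,B_nw_0\rangle$.

Let $C\subset\bd\Gamma-\{x\}$ be compact. The diameter of $\gamma_n(C\cup\{y_0\})$ tends to $0$ and $\eta$ is uniformly continuous. So there is $N$ such that $(\eta(\gamma_ny),\eta(\gamma_ny_0))\in U$ for all $n\geqslant N$ and $y\in C$. By equivariance, and since $B_{n+1}=A_{s_{n+1}}B_n$, we get
$$f_n(u)f_{n+1}(u)>0\qquad\text{for all } n\geqslant N,\ y\in C \text{ and } u\in\eta(y)-\{0\}.$$
Thus the sign of $f_n(u)$ is non-zero and independent of $n\geqslant N$.

For each $y\neq x$ we may therefore define $v(y)$ to be the unique unit vector in $\eta(y)$ with $f_n(v(y))>0$ for all large $n$. For $y\in C$ it is the unique unit vector in $\eta(y)$ on which the single form $f_N$ is positive, so $v$ is continuous on $C$. Since $\bd\Gamma-\{x\}$ is locally compact, $v$ is continuous.
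\end{proof}

\begin{lemma}\label{glue}
If $\bd\Gamma$ is not homeomorphic to the circle, then $\eta$ has a lift over every infinite connected subset $Y\subset\bd\Gamma$.
\end{lemma}

\begin{proof}
If $Y\neq\bd\Gamma$, apply Lemma \ref{point}. Otherwise $\bd\Gamma$ is connected, and Theorem \ref{moore} gives $x\neq y$ such that $\bd\Gamma-\{x,y\}$ is connected. By Lemma \ref{point} there are lifts $v$ over $\bd\Gamma-\{x\}$ and $v'$ over $\bd\Gamma-\{y\}$. On $\bd\Gamma-\{x,y\}$ the continuous function $\langle v,v'\rangle$ takes values in $\{\pm1\}$, so it is constant. After replacing $v'$ by $-v'$ if necessary, $v$ and $v'$ agree there, and together they define a lift over $\bd\Gamma$.
\end{proof}

The next lemma is the only place where the parity of $k=2q+1$ matters.

\begin{lemma}\label{nolift}
Let $\Delta$ be a one-ended word hyperbolic group, $\rho:\Delta\to\PGL(2k,\R)$ a representation and $\xi:\bd\Delta\to\Gr_k(\R^{2k})$ a continuous $\rho$-equivariant map. If $\xi(\delta^+)$ and $\xi(\delta^-)$ are transverse for some $\delta\in\Delta$ of infinite order, then $\tau\circ\xi$ has no lift over $\bd\Delta$.
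\end{lemma}

\begin{proof}
Replacing $\Delta$ by a subgroup of index at most $2$ and $\delta$ by $\delta^2$, we may assume that all elements of $\rho(\Delta)$ have positive determinant. Suppose that $v$ is a lift, and set
$$\varepsilon(x,y)=\operatorname{sign}\omega\big(v(x),v(y)\big)\in\{-1,0,1\},\qquad x,y\in\bd\Delta.$$
Let $g\in\Delta$ and let $A$ be a matrix representing $\rho(g)$. Then $(\wedge^kA)v(x)=c(x)v(gx)$ for a continuous, nowhere vanishing function $c$. Since $\bd\Delta$ is connected, $c$ has constant sign, and \eqref{det} gives $\varepsilon(gx,gy)=\varepsilon(x,y)$.

Put $a=\delta^-$ and $\varepsilon_0=\varepsilon(a,\delta^+)$, which is non-zero by hypothesis. If $y\neq a$, then $\delta^ny\to\delta^+$, so for large $n$
$$\varepsilon(a,y)=\varepsilon(a,\delta^ny)=\varepsilon_0.$$
Now choose $g\in\Delta$ with $ga\neq a$. Invariance and skew-symmetry yield the contradiction
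\[
\varepsilon_0=\varepsilon(a,ga)=\varepsilon(g^{-1}a,a)=-\varepsilon(a,g^{-1}a)=-\varepsilon_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\Gamma$ is not virtually free. By Theorem \ref{access} it has a one-ended quasiconvex subgroup $\Delta$. If $\delta\in\Delta$ has infinite order, then $\xi(\delta^+)$ and $\xi(\delta^-)$ are transverse, by subsection \ref{dp}. By Lemma \ref{nolift}, the map $\tau\circ\xi$ has no lift over the infinite connected set $\bd\Delta\subset\bd\Gamma$. So $\bd\Gamma$ is a circle by Lemma \ref{glue}, and $\Gamma$ is virtually a surface group by Theorem \ref{conv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{anosov}]
The domain is word hyperbolic, and the Anosov limit map into $\Gr_k(\R^{2k})$ is continuous, equivariant and dynamics preserving \cite{GW,Lab}. Hence Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isotropic}]
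By Theorem \ref{conv} and Lemma \ref{glue}, the map $\tau\circ\xi$ has a lift over $\bd\Gamma$. By Lemma \ref{nolift}, no pair $(\xi(\gamma^+),\xi(\gamma^-))$ is transverse. The pairs $(\gamma^+,\gamma^-)$ are dense in $\bd\Gamma\times\bd\Gamma$ \cite[8.2.G]{Gro} and transversality is an open condition, so no pair $(\xi(x),\xi(y))$ is transverse. The span of $\tau(\xi(\bd\Gamma))$ is therefore isotropic for the non-degenerate form $\omega$, which gives the bound on its dimension.
\end{proof}

\begin{remark}
The obstruction to lifting $\eta$ is a $\Gamma$-invariant class in $\check H^1(\bd\Gamma;\mathbb{F}_2)$, and this group is isomorphic to $H^2(\Gamma;\mathbb{F}_2\Gamma)$ by \cite{BM}. Lemma \ref{glue} is thus an elementary relative of Bowditch's characterization of virtual surface groups by an invariant line in $H^2(\Gamma;\mathbb{F}_2\Gamma)$ \cite{Bow2}. Neither result is used above.
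\end{remark}

\section{Examples}

The first example shows that the circle has to be excluded in Lemma \ref{glue}. The second shows that Theorem \ref{main} covers maps which are not transverse.

\begin{example}\label{fuchsian}
Let $\rho_F:\Gamma\to\SL(2,\R)$ be a Fuchsian representation of an orientable surface group. Its limit map $\xi_F:\bd\Gamma\to\PP(\R^2)$ is a homeomorphism. It has a lift over the complement of any point, but none over $\bd\Gamma$, because the double cover $S^1\to\PP(\R^2)$ has no section.
\end{example}

\begin{example}[{\cite[Example 4.2]{Tso}}]\label{ct}
Let $\Gamma$ be the fiber group of a closed orientable hyperbolic $3$-manifold which fibers over the circle. Let $j:\Gamma\to\SL(2,\mathbb{C})\subset\SL(4,\R)$ be a lift of the holonomy, and let $\theta:\bd\Gamma\to\PP(\mathbb{C}^2)\subset\Gr_2(\R^4)$ be the Cannon--Thurston map \cite{CanT}. For $q\geqslant1$, the map $\xi=\theta^{\oplus q}\oplus\xi_F$ is equivariant and dynamics preserving for $j^{\oplus q}\oplus\rho_F:\Gamma\to\SL(4q+2,\R)$. Since $\theta$ maps a circle continuously onto a $2$-sphere, there are $x\neq y$ with $\theta(x)=\theta(y)$. For these points $\xi(x)\cap\xi(y)$ has dimension $2q$.
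\end{example}

\end{document}
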